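\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of the $p$-adic Haar MRA]{Sharp conditions for the uniqueness of the $p$-adic Haar multiresolution analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C40; Secondary 11S80, 43A70}
\keywords{$p$-adic multiresolution analysis, orthogonal scaling function, wavelets}

\begin{abstract}
We characterize all orthogonal scaling functions in $L^2(\Q_p)$. For $p=2$ each of them generates the Haar multiresolution analysis (MRA). For every odd $p$ there is a continuum of other orthogonal MRAs. Uniqueness holds in the Sobolev space of order $s\ge0$ if and only if $s\ge\frac12-\frac1p$. It holds in $L^1$ and, for odd $p$, fails in $\bigcap_{1<q\le2}L^q$. We also determine exactly how fast a non-Haar MRA can approximate the Haar scaling function, and show that only the Haar MRA has orthonormal wavelets.
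\end{abstract}

\maketitle

\section{Introduction}

On the real line, the multiresolution analysis (MRA) of Mallat and Meyer produces many essentially different orthonormal wavelet bases (see \cite{D,HW}). The $p$-adic theory has turned out to be much more rigid.

Kozyrev \cite{K} found an analog of the Haar basis in $L^2(\Q_p)$. Shelkovich and Skopina \cite{SS} defined $p$-adic MRAs and constructed the Haar one, and further orthogonal scaling functions were given in \cite{KSS}. Then Albeverio, Evdokimov and Skopina \cite[Theorem 4.5]{AES} proved that every orthogonal scaling function which is a \emph{test function} generates the Haar MRA. Without orthogonality there are other MRAs \cite{AES2}. Later Evdokimov and Skopina \cite{ES} showed that every orthonormal wavelet basis of band-limited functions is a modification of a Haar basis. Vodolazov and Lukomskii \cite{VL} studied orthonormal shifts of step functions without the MRA assumption. Non-compactly supported wavelets are the subject of \cite{E}, whose text was not available to us. To our knowledge, it has remained open whether the Haar MRA is the only orthogonal one when no regularity is assumed.

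In this paper we settle that question: the answer is yes for $p=2$ and no for every odd $p$. A test function is both smooth and localized. Either property alone forces uniqueness, and we find how much of each is needed. The smoothness threshold is the Sobolev exponent $\frac12-\frac1p$, with uniqueness at the endpoint (Theorem~\ref{sob}). The integrability threshold is $L^1$ (Theorems~\ref{cont} and~\ref{Lq}). Theorem~\ref{rate} gives an exact criterion in terms of approximation rates. The exponents come from the interior angle $\pi(1-2/p)$ of the regular $p$-gon. Finally, the new MRAs have no orthonormal wavelets, so for every $p$ the standard scheme yields Haar bases only (Theorem~\ref{wav}). Wavelet bases that do not come from an MRA are not considered.

For $p$-adic analysis we refer to \cite{VVZ}. Put $B_k(c)=c+p^{-k}\Z_p$, $B_k=B_k(0)$ and $S_k=B_k\setminus B_{k-1}$. The Haar measure of $\Z_p$ is $1$, $\chi_p$ is the standard character, and $\widehat f(\xi)=\int\chi_p(\xi x)f(x)\,dx$. The Sobolev space $\cH^s$, $s\ge0$, consists of all $f\in L^2(\Q_p)$ with $\int|\xi|_p^{2s}|\widehat f(\xi)|^2d\xi<\infty$.

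We regard $\Gamma=\Z[1/p]$ as a subset of both $\Q_p$ and $\R$. Intervals and $|\cdot|$ refer to $\R$, and sums over an interval run over its points in $\Gamma$. The standard set of translations is $I_p=\Gamma\cap[0,1)$. Write $e(t)=e^{2\pi it}$, so that $\chi_p(a)=e(a)$ for $a\in\Gamma$. The functions $p^{-k/2}\chi_p(a\xi)$, $a\in\Gamma\cap[0,p^k)$, form an orthonormal basis of $L^2(B_k(c))$. The operators $T_af=f(\cdot-a)$ and $Df=p^{1/2}f(p^{-1}\cdot)$ are unitary, and $DT_a=T_{pa}D$. Throughout,
\[
\alpha=1-2/p,\qquad \Sigma=\{z\ne0:\ |\arg z|\le\pi\alpha/2\}\cup\{0\},
\]
and $C,c$ denote positive constants that may change from line to line.

\section{Multiresolution analysis}

\begin{definition}[\cite{SS,AES}]
Let $\{T_a\phi\}_{a\in I_p}$ be an orthonormal system in $L^2(\Q_p)$, let $V_0$ be its closed span, and let $V_j=D^jV_0$. We call $\phi$ an \emph{orthogonal scaling function}, and $\{V_j\}_{j\in\Z}$ an \emph{orthogonal MRA}, if

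(a) $V_j\subset V_{j+1}$ for all $j$; \quad (b) $\bigcup_jV_j$ is dense; \quad (c) $\bigcap_jV_j=\{0\}$.
\end{definition}

Axiom (c) follows from orthonormality (\cite{KSS}; see \cite[Theorem 2.3]{AES}). The Haar MRA is generated by the indicator $\phi^H$ of $\Z_p$, and $V_j^H$ consists of the functions whose Fourier transform vanishes off $B_j$. The functions $T_aD^j\phi$, $a\in\Gamma\cap[0,p^j)$, form an orthonormal basis of $V_j$. Let $P_j$ be the orthogonal projection onto $V_j$, and put $\Phi=|\widehat\phi|^2$.

\begin{proposition}\label{basic}
Let $\{T_a\phi\}_{a\in I_p}$ be orthonormal. Then $\Phi\le1$ a.e., and
\begin{equation}\label{proj}
\|P_jf\|^2=\int|\widehat f(\xi)|^2\Phi(p^j\xi)\,d\xi
\end{equation}
whenever $\widehat f$ vanishes off a ball $B_j(c)$. If {\rm(a)} holds, then

{\rm(1)} axiom {\rm(b)} holds if and only if $\Phi(p^j\xi)\to1$ a.e.\ as $j\to+\infty$;

{\rm(2)} $V_0=V_0^H$ if and only if $\Phi=0$ a.e.\ on $S_1$, and then $\Phi=\phi^H$.
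\end{proposition}

\begin{proof}
The numbers $\langle f,T_aD^j\phi\rangle$, $a\in\Gamma\cap[0,p^j)$, are the Fourier coefficients of $\widehat f(\xi)\overline{\widehat\phi(p^j\xi)}$ on $B_j(c)$. This gives \eqref{proj}, and $\|P_0f\|\le\|f\|$ gives $\Phi\le1$. Under (a) we have $\|P_0f\|\le\|P_1f\|$, whence $\Phi(\xi)\le\Phi(p\xi)$ a.e. Now (1) follows from \eqref{proj} by monotone convergence.

If $\Phi=0$ on $S_1$, then $\Phi=0$ off $\Z_p$ by monotonicity. Since $\Phi\le1$ and $\int\Phi=1$, we get $\Phi=\phi^H$. Hence $V_0\subset V_0^H$, and \eqref{proj} gives equality. The converse is clear.
\end{proof}

\section{Refinable functions}

The first lemma exploits the order of $I_p$ as a subset of $\R$. Shifts by small real amounts are used in a related way in \cite[Section 4]{ES}. Put $\phi_a=T_aD\phi$ for $a\in\Gamma$.

\begin{lemma}\label{supp}
Let $\phi$ be an orthogonal scaling function of a non-Haar MRA. If $T_bf\in V_1$ for all $b\in I_p$, then $f=\sum_{a\in[0,p-1]}f_a\phi_a$, where $f_a=\langle f,\phi_a\rangle$.
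\end{lemma}

\begin{proof}
For $b\in I_p$ we have $f\in T_{-b}V_1$, so $f=\sum_{a\in[-b,p-b)}f_a\phi_a$, an orthogonal series. Comparing the expansions for $0\le b'<b<1$, we obtain
\[
\sum_{a\in[-b,-b')}f_a\phi_a=\sum_{a\in[p-b,p-b')}f_a\phi_a .
\]
Letting $b'\uparrow b$ gives $f_{-b}\phi_{-b}=f_{p-b}\phi_{p-b}$. If $f_{p-b}\ne0$, then $D\phi$ is an eigenfunction of $T_p$, so $\phi$ is an eigenfunction of $T_1$. Thus $\chi_p$ is constant a.e.\ on $\{\Phi\ne0\}$, and this set lies in one coset of $\Z_p$. By Proposition~\ref{basic} the coset is $\Z_p$ and the MRA is the Haar one, a contradiction. So $f_a=0$ for $a\in(p-1,p)$, and the expansion with $b=0$ is the required one.
\end{proof}

\begin{definition}
A sequence $h\in\ell^2(\Gamma)$ is \emph{admissible} if it is supported in $[0,p-1]$ and $r(b):=\sum_ah_{a+b}\overline{h_a}$ equals $\delta_{b0}$ for $|b|<1$. Its \emph{mask} is
\[
m(\xi)=p^{-1/2}\sum_ah_a\chi_p(a\xi)\in L^2_{\rm loc}(\Q_p),\qquad\text{and we put}\quad w=|m|^2 .
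\]
\end{definition}

Note that $r(b)=0$ for $|b|>p-1$. For an admissible $h$ and $n\ge0$, set
\[
w^{(n)}(t)=\frac1p\sum_{b\in p^{-n}\Z}r(b)e(bt),\quad t\in\R,\qquad\quad
\Phi_n(\xi)=\phi^H(p^n\xi)\prod_{j=0}^{n-1}w(p^j\xi).
\]
For $x\in\Gamma$, the number $w^{(n)}(x)$ is the mean of $w$ over $x+p^n\Z_p$. This is checked termwise for finite sums and follows in general by $\ell^2$-approximation. In particular, $w^{(n)}\ge0$ on $\R$. Summing over $x=j/p$, $0\le j<p$, with $n=0$ gives
\begin{equation}\label{g}
\int_{B_1}w=1,\qquad g:=1-r(1)-r(1-p)=\int_{S_1}(1-\chi_p(-\xi))w(\xi)\,d\xi .
\end{equation}
Hence $g=0$ if and only if $w=0$ a.e.\ on $S_1$.

If the $I_p$-translates of $f$ are orthonormal, then so are those of $\sum_ah_aT_aDf$. Indeed, $a+b\in[0,p)$ for $a\in[0,p-1]$ and $b\in I_p$, so the inner products are values of $r$ on $(-1,1)$. The Fourier transform of the new function is $m(\xi)\widehat f(p\xi)$. Iterating from $f=\phi^H$, we get
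\begin{equation}\label{casc}
\int\Phi_n(\xi)\chi_p(b\xi)\,d\xi=\delta_{b0},\qquad b\in\Gamma,\ |b|<1 .
\end{equation}

The next theorem is an analog of the characterization of real scaling functions in \cite[Chapter 7]{HW}.

\begin{theorem}\label{char}
A function $\phi\in L^2(\Q_p)$ is an orthogonal scaling function if and only if either $|\widehat\phi|=\phi^H$ a.e.\ (in which case it generates the Haar MRA), or $\|\phi\|=1$, $\Phi(p^j\xi)\to1$ a.e., and
\begin{equation}\label{ref}
\widehat\phi(\xi)=m(\xi)\widehat\phi(p\xi)\quad\text{a.e.}
\end{equation}
for the mask $m$ of an admissible sequence.
\end{theorem}

\begin{proof}
The Haar case is clear from Proposition~\ref{basic}. If $\phi$ generates a non-Haar MRA, then $\phi=\sum_{a\in[0,p-1]}h_a\phi_a$ by Lemma~\ref{supp}, which is \eqref{ref}. For $b\in I_p$ we have $r(b)=\langle\phi,T_b\phi\rangle=\delta_{b0}$, so $h$ is admissible. The limit relation is Proposition~\ref{basic}(1).

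Conversely, \eqref{ref} gives $\Phi(\xi)=\Phi_n(\xi)\Phi(p^n\xi)$ on $B_n$, so $\Phi_n\to\Phi$ a.e. Since $\int\Phi_n=1=\int\Phi$, Scheff\'e's lemma gives convergence in $L^1$. By \eqref{casc}, the $I_p$-translates of $\phi$ are orthonormal. Further, $T_b\phi=\sum_ah_a\phi_{a+b}\in V_1$ for $b\in I_p$, which is (a). Axiom (b) follows from Proposition~\ref{basic}(1).
\end{proof}

Let $F(t)=(\sin\pi t/\pi t)^2$. For $N\in\mathbb N$ and real $b,t$, Poisson summation gives
\begin{equation}\label{poi}
\sum_{\gamma\in N^{-1}\Z}e(b\gamma)F(t-\gamma)=N\sum_{y\in b+N\Z}(1-|y|)_+\,e(yt).
\end{equation}
Consequently, if a trigonometric polynomial $Q$ has constant term $1/N$ and its other frequencies satisfy $1\le|b|\le N-1$, then
\begin{equation}\label{fej}
\sum_{\gamma\in N^{-1}\Z}Q(\gamma)F(t-\gamma)=1 .
\end{equation}
This applies with $N=p$ to $w^{(n)}$ and all its real shifts. Therefore $w^{(n)}\le1$, so $w\le1$ a.e., and
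\begin{equation}\label{def}
1-w^{(n)}(x)=\sum_{\gamma\in p^{-1}\Z\setminus\Z}w^{(n)}(\gamma)F(x-\gamma),\qquad x\in\Z .
\end{equation}

\section{Orthogonal scaling functions}

Suppose that $\phi$ generates a non-Haar orthogonal MRA, and let $h$ be the sequence from the proof of Theorem~\ref{char}. From \eqref{ref} and Proposition~\ref{basic} we obtain
\begin{equation}\label{non}
\Phi\le w\le1\ \text{ a.e.},\qquad g\ne0,\qquad \lim_{n\to\infty}w^{(n)}(0)=1 .
\end{equation}

\begin{lemma}\label{int}
For a non-Haar orthogonal MRA, $r$ is not supported in $\Z$.
\end{lemma}

\begin{proof}
Otherwise $w^{(n)}=w^{(0)}$ for all $n$, and $\int_{B_0}w=w^{(0)}(0)=1$ by \eqref{non}. Then \eqref{g} gives $w=0$ a.e.\ on $S_1$, so $g=0$, a contradiction.
\end{proof}

\begin{theorem}\label{two}
Every orthogonal scaling function in $L^2(\Q_2)$ generates the Haar MRA.
\end{theorem}

\begin{proof}
For $p=2$, admissibility forces $r$ to be supported in $\{-1,0,1\}$.
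\end{proof}

\begin{theorem}\label{cont}
Let $\phi$ be an orthogonal scaling function such that $|\widehat\phi|$ is continuous at almost every point of $S_1$ (for example, $\phi\in L^1$). Then $\phi$ generates the Haar MRA.
\end{theorem}

\begin{proof}
Otherwise, by Proposition~\ref{basic}(2), $\Phi\ge c>0$ on a ball in $S_1$. This ball contains some $\gamma\in p^{-1}\Z\setminus\Z$, and $w^{(n)}(\gamma)\ge c$ for large $n$. By \eqref{def}, $1-w^{(n)}(0)\ge cF(\gamma)>0$, contrary to \eqref{non}.
\end{proof}

For the rest of this section $p$ is odd. Given $n>k\ge0$, let $X_k$ be the set of integers $x\in[0,p^n)$ with $|x|_p=p^{-k}$.

\begin{lemma}\label{sector}
Let $G(z)$ be a polynomial in $e(z/p^n)$ with constant term $g\neq0$, and let $G(\R)\subset\Sigma$. Then, with $C$ depending only on $p$ and $g$,
\[
\sum_{k=0}^{n-1}p^{-k}\Big(p^{k-n}\sum_{x\in X_k}|G(x+i)|^{-1}\Big)^{1/\alpha}\le C .
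\]
\end{lemma}

\begin{proof}
By the Poisson formula and the minimum principle, $G$ maps the upper half-plane into $\Sigma\setminus\{0\}$. So $Z=G^{-1/\alpha}$ is holomorphic there and $\re Z\ge0$. The Schwarz--Pick lemma gives $|Z'(x+iy)|\le\re Z(x+iy)/y$.

Let $U$ be either $\re Z$ or $\re(1/G)$, and let $0\le l\le n$. The average of $U(x+z)$ over $x\in p^l\Z\cap[0,p^n)$ is a nonnegative harmonic function of $e(z/p^l)$ in the unit disc. Its value at the center depends only on $p$ and $g$. By Harnack's inequality,
\begin{equation}\label{har}
\sum_{x\in p^l\Z\cap[0,p^n)}U(x+iy)\le Cp^{n-l},\qquad y\ge p^{l-1}.
\end{equation}
Put $A_k=p^{k-n}\sum_{x\in X_k}|Z(x+i)-Z(x+ip^k)|$. The sets $X_k$ with $k\ge l$ are disjoint subsets of $p^l\Z$. Integrating $Z'$ vertically and using \eqref{har}, we get
\[
\sum_{k=0}^{n-1}p^{-k}A_k\le p^{-n}\sum_{l=1}^{n-1}\int_{p^{l-1}}^{p^l}\sum_{k\ge l}\sum_{x\in X_k}\re Z(x+iy)\,\frac{dy}y\le C\sum_{l\ge1}p^{-l}.
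\]
Next, $|Z|^\alpha=|G|^{-1}\le C\re(1/G)$. By H\"older's inequality and \eqref{har},
\[
p^{k-n}\sum_{x\in X_k}|G(x+i)|^{-1}\le A_k^\alpha+p^{k-n}\sum_{x\in X_k}|Z(x+ip^k)|^\alpha\le A_k^\alpha+C .
\]
Raising to the power $1/\alpha$ and summing with weights $p^{-k}$ completes the proof.
\end{proof}

\begin{theorem}\label{lower}
Let $p$ be odd and let $\phi$ generate a non-Haar orthogonal MRA. Put $\epsilon_k=\dist^2(\phi^H,V_k)$ and $\tau_k=\dist^2(\phi,V_k^H)$. Then these numbers are positive for $k\ge0$, and
\[
\sum_{k\ge0}p^{-k}\epsilon_k^{-1/\alpha}<\infty,\qquad\sum_{k\ge0}p^{-k}\tau_k^{-1/\alpha}<\infty .
\]
\end{theorem}

\begin{proof}
Fix $n$ and consider
\[
G(t)=\sum_{\gamma\in p^{-1}\Z\setminus\Z}(1-e(-\gamma))\,w^{(n)}(\gamma)F(t-\gamma).
\]
Every number $1-e(-\gamma)$ here lies in $\Sigma$, so $G(\R)\subset\Sigma$. The integers $\gamma$ may be included in the sum without changing it, and \eqref{poi} gives
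\[
G(t)=\sum_{y\in p^{-n}\Z}(1-|y|)_+\,e(yt)\sum_{l\in\Z}\big(r(y+lp)-r(y+1+lp)\big).
\]
For $-1<y<0$ all terms of the inner sum vanish, by admissibility. Thus $G$ is a polynomial in $e(t/p^n)$, and its constant term is $g$.

The convolution of $F$ with the Poisson kernel $1/\pi(1+t^2)$ is at most $C/(1+t^2)$. On $p^{-1}\Z\setminus\Z$ this is at most $CF(t)$. Hence \eqref{def} yields
\[
|G(x+i)|\le C(1-w^{(n)}(x)),\qquad x\in\Z .
\]
So Lemma~\ref{sector} holds with $1-w^{(n)}(x)$ in place of $|G(x+i)|$, uniformly in $n$. The means of $w$ over the cosets of $p^n\Z_p$ tend to $w$ a.e., and Fatou's lemma gives
\begin{equation}\label{J}
\sum_{k\ge0}p^{-k}J_k^{1/\alpha}<\infty,\qquad J_k=\int_{S_0}\frac{d\xi}{1-w(p^k\xi)} .
\end{equation}

By \eqref{proj} and \eqref{casc},
\begin{equation}\label{et}
\epsilon_k=\int_{\Z_p}(1-\Phi(p^k\xi))\,d\xi,\qquad
\tau_k=1-\int_{B_k}\Phi=\int\Phi_k(\xi)(1-\Phi(p^k\xi))\,d\xi .
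\end{equation}
Since $\Phi\le w\le1$ and $\Phi_k\ge\Phi$ on $B_k$, both numbers are at least
\[
\sigma_k=\int_{\Z_p}\Phi(\xi)(1-w(p^k\xi))\,d\xi .
\]
Choose $l\ge0$ with $c=\int_{S_0}\Phi(p^l\xi)^{1/2}d\xi>0$. The Cauchy--Schwarz inequality gives $c^2\le p^l\sigma_kJ_{k+l}$, and the theorem follows from \eqref{J}.
\end{proof}

\section{Construction of non-Haar MRAs}

Let $p$ be odd and $\omega=e(1/p)$. The squared modulus of the Haar mask is
\[
w^H(t)=\frac{\sin^2\pi pt}{p^2\sin^2\pi t}=p^{-2}\sum_{|k|<p}(p-|k|)e(kt).
\]
We mix three shifts of $w^H$ with weights given by an analytic function with values in $\Sigma$. The factorization in Step~2 below follows the idea of outer functions on ordered groups \cite{HL}, and Step~3 adapts Cohen's argument \cite[\S6.3]{D}. Write $\|t\|_k=\dist(t,p^k\Z)$, and let $\cM f$ be the mean of a periodic function $f$ on $\R$.

\begin{proposition}\label{cons}
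Let $c_k>0$, $\sum_{k\ge0}c_k<\infty$, and let $\eta_k:=\sum_{j\ge k}(c_jp^j)^{-\alpha}$ be finite. For every sufficiently small $\kappa>0$ there is an orthogonal scaling function of a non-Haar MRA such that, with $C=C(p)$,
\begin{equation}\label{eta}
1-\Phi\le C\kappa\eta_k\le1/2\quad\text{a.e.\ on }p^k\Z_p,\qquad k\ge0 .
\end{equation}
Different values of $\kappa$ give different MRAs.
\end{proposition}

\begin{proof}
\emph{Step 1: the polynomials $w_n$.} Let $K(t)=cF(t/2)^2$, normalized by $\int K=1$. Then $0\le K(t)\le C(1+|t|)^{-4}$, and the Fourier transform of $K$ vanishes off $(-1,1)$. Put
\[
Z_n(t)=\sum_{k=0}^n\frac{c_k}{1-e((t+i)/p^k)},\qquad U_n=(1+Z_n)^{-\alpha},\qquad u_n=\kappa\,K*U_n .
\]
For $\zeta=e((t+i)/p^k)$ we have $|1-\zeta|\asymp p^{-k}(1+\|t\|_k)$ and $1-|\zeta|^2\asymp p^{-k}$. Therefore
\begin{equation}\label{zeta}
\re\frac1{1-\zeta}\ge\frac{1-|\zeta|^2}{2|1-\zeta|^2}\ge\frac{cp^k}{(1+\|t\|_k)^2},\qquad\frac1{|1-\zeta|}\le\frac{Cp^k}{1+\|t\|_k}.
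\end{equation}
Thus $U_n$ is a holomorphic function of $e(t/p^n)$ in the closed unit disc, with values in $\Sigma$ and $|U_n|\le1$. So $u_n$ is a trigonometric polynomial with frequencies in $p^{-n}\Z\cap[0,1)$ and constant term $g_n=\kappa(1+c_0+\dots+c_n)^{-\alpha}$. Moreover, $u_n(\R)\subset\Sigma$ and $|u_n|\le\kappa$. By \eqref{zeta},
\begin{equation}\label{usmall}
|u_n(x)|\le C\kappa(c_kp^k)^{-\alpha},\qquad x\in p^k\Z,\quad 0\le k\le n .
\end{equation}

The numbers $1-\omega^{\mp1}$ lie on the two boundary rays of $\Sigma$. Hence
\[
u_n=\lambda_{1,n}(1-\omega^{-1})+\lambda_{-1,n}(1-\omega),
\]
where $\lambda_{\pm1,n}\ge0$ depend real-linearly on $u_n$. For small $\kappa$ we have $\lambda_{0,n}:=1-\lambda_{1,n}-\lambda_{-1,n}\ge1/2$. Set
\[
w_n(t)=\sum_{j=-1}^1\lambda_{j,n}(t)\,w^H(t-j/p)=p^{-2}\sum_{|k|<p}(p-|k|)v_k(t)e(kt),
\]
where $v_k=\sum_j\lambda_{j,n}\omega^{-jk}$. Then $w^H/2\le w_n\le1$. All $v_k$ have frequencies in $(-1,1)$, and
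\[
v_0=1,\qquad v_1=v_{1-p}=1-u_n,\qquad v_{-1}=v_{p-1}=1-\overline{u_n}.
\]
Since $p\ge3$ and $u_n$ has no negative frequencies, every nonzero frequency $b$ of $w_n$ satisfies $1\le|b|\le p-1$. Writing $w_n=p^{-1}\sum r_n(b)e(bt)$, we also find
\[
r_n(0)=1,\qquad 1-r_n(1)-r_n(1-p)=g_n .
\]
At integers $w_n=\lambda_{0,n}$, so \eqref{usmall} gives
\begin{equation}\label{wsmall}
1-w_n(x)\le C\kappa(c_kp^k)^{-\alpha},\qquad x\in p^k\Z,\quad 0\le k\le n .
\end{equation}

\emph{Step 2: the mask.} By the Fej\'er--Riesz theorem, $w_n=|m_n|^2$, where $m_n$ is a polynomial in $e(t/p^n)$ of degree at most $(p-1)p^n$ that has no zeros in the open unit disc and is positive at its center. Thus $m_n=p^{-1/2}\sum h_{n,a}e(at)$ with $h_n$ admissible, and
\begin{equation}\label{outer}
m_n=\exp\tfrac12\big(\log w_n+i\,\widetilde{\log w_n}\big)\quad\text{a.e.},
\end{equation}
where the tilde denotes the conjugate function.

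Let $n'>n$, $\delta=\sum_{k>n}c_k$ and $Z=Z_{n'}-Z_n$. Since $Z$ is holomorphic with positive real part, $\cM|Z|^{1/2}\le\sqrt2\,\cM\re Z^{1/2}\le\sqrt{2\delta}$. Also $|U_{n'}-U_n|\le\min(2,|Z|)\le2|Z|^{1/2}$. Hence $\cM|w_{n'}-w_n|\le C\delta^{1/2}$. Now
\[
|\log w_{n'}-\log w_n|^2\le\log^2\Big(1+\frac{2|w_{n'}-w_n|}{w^H}\Big)\le C\Big(\frac{|w_{n'}-w_n|}{w^H}\Big)^{1/4},
\]
and $\cM(w^H)^{-1/3}<\infty$. By H\"older's inequality, $\cM|\log w_{n'}-\log w_n|^2\le C\delta^{1/8}$. Conjugation is a contraction in $L^2$, and $\exp$ is $1$-Lipschitz in the left half-plane. So \eqref{outer} gives $\cM|m_{n'}-m_n|^2\le C\delta^{1/8}$.

Therefore $h_n$ converges in $\ell^2(\Gamma)$ to an admissible sequence $h$. Let $m$ be its mask. We regard $m_n$ and $w_n$ also as functions on $\Q_p$, replacing $e(at)$ by $\chi_p(a\xi)$. They keep their values on $\Gamma$ and are constant on the cosets of $p^n\Z_p$. Then $m_n\to m$ in $L^2_{\rm loc}(\Q_p)$, and $1-w\le C\kappa(c_kp^k)^{-\alpha}$ a.e.\ on $p^k\Z_p$. The number $g$ in \eqref{g} equals $\kappa(1+\sum c_k)^{-\alpha}>0$.

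\emph{Step 3: the scaling function.} Define $\Phi(\xi)=\prod_{j\ge0}w(p^j\xi)$. For small $\kappa$ it satisfies \eqref{eta}. Hence $\Phi(p^j\xi)\to1$ and $\Phi_n\to\Phi$ a.e., and $\Phi_n\le2\Phi$. By \eqref{casc} and Fatou's lemma $\Phi$ is integrable, and then $\int\Phi=1$ by dominated convergence.

Write $m=w^{1/2}\mu$ with $\mu$ measurable and $|\mu|=1$. Define a unimodular function $\theta$ on the spheres $S_k$ by $\theta=1$ on $S_0$ and $\theta(\xi)=\mu(\xi)\theta(p\xi)$. Then $\widehat\phi=\theta\Phi^{1/2}$ satisfies \eqref{ref}, so $\phi$ is an orthogonal scaling function by Theorem~\ref{char}. On $S_1$ we have $\Phi\ge w/2$. Since $g\ne0$, the MRA is not the Haar one. Finally, $V_0$ determines $\Phi$ by \eqref{proj}. Hence it determines $w$ on $B_1$, and so $g$ and $\kappa$.
\end{proof}

\begin{theorem}\label{rate}
Let $p$ be odd and $d_k>0$, $k\ge0$. A non-Haar orthogonal MRA with $\dist(\phi^H,V_k)\le d_k$ for all $k\ge0$ exists if and only if
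\[
\sum_{k\ge0}p^{-k}d_k^{-2p/(p-2)}<\infty .
\]
In that case there is a continuum of such MRAs.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{lower}. For sufficiency put
\[
c_j=\sum_{k=0}^jp^{-k}d_k^{-2/\alpha}p^{-(j-k)/2}.
\]
Then $\sum c_j<\infty$, and $c_jp^j\ge d_k^{-2/\alpha}p^{(j-k)/2}$ for $j\ge k$. So $\eta_k\le Cd_k^2$. By \eqref{eta} and \eqref{et}, $\epsilon_k\le d_k^2$ for all $k$ once $\kappa$ is small.
\end{proof}

\begin{theorem}\label{sob}
Let $p$ be any prime and $s\ge0$. All orthogonal scaling functions in $\cH^s$ generate the Haar MRA if and only if $s\ge\frac12-\frac1p$.
\end{theorem}

\begin{proof}
For $p=2$ this is Theorem~\ref{two}. Let $p$ be odd. If $\phi\in\cH^s$ and $2s\ge\alpha$, then $\tau_k\le Cp^{-\alpha k}$. The second series in Theorem~\ref{lower} then diverges, so the MRA is the Haar one.

If $2s<\alpha$, choose $\beta\in(2s,\alpha)$ and take $c_k=p^{k(\beta/\alpha-1)}$ in Proposition~\ref{cons}. Then $\eta_k':=C\kappa\eta_k=O(\kappa p^{-\beta k})$. Split the last integral in \eqref{et} over $\Z_p,S_1,\dots,S_k$. Using \eqref{casc}, \eqref{eta} and $\Phi_k\le2\Phi$, we get
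\[
\tau_k\le\eta_k'+2\sum_{l=0}^{k-1}\tau_l\,\eta_{k-1-l}' .
\]
With $E=\sum_kp^{2sk}\eta'_k=O(\kappa)$ and $R_N=\sum_{k\le N}p^{2sk}\tau_k$, this gives $R_N\le E+2p^{2s}ER_N$. For small $\kappa$ it follows that $R_N\le2E$ for all $N$, so $\phi\in\cH^s$.
\end{proof}

It remains to show that $L^1$ cannot be replaced by $L^q$, $q>1$, in Theorem~\ref{cont}. This requires control of the phase of $\widehat\phi$. Fix $c_k=(k+1)^6p^{-k}$ and a small $\kappa$. Since $\alpha\ge1/3$, we have $(c_kp^k)^{-\alpha}\le(k+1)^{-2}$.

\begin{lemma}\label{phase}
For this choice and $n\ge1$ we have $m_n(0)=1+O(n^{-2})$, and $m_n=m_{n-1}e^{L_n}$ on $\R$ with $|L_n(t)|\le Cn^{21}/(1+\|t\|_n)$.
\end{lemma}

\begin{proof}
Since $u_n(-t)=\overline{u_n(t)}$, the function $w_n$ is even, and so $m_n$ has real coefficients. As a polynomial in $e(t/p^n)$, it is positive at $0$ and has no zeros in $[0,1)$. Hence $m_n(0)=w_n(0)^{1/2}$, and \eqref{wsmall} gives the first claim.

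By \eqref{zeta}, $|Z_n-Z_{n-1}|\le Cn^6/(1+\|t\|_n)$. The same bound follows for $U_n-U_{n-1}$ and, by the decay of $K$, for $\lambda_{j,n}-\lambda_{j,n-1}$. Further, $\re(1+Z_n)\ge1$ and $|1+Z_n|\le Cn^7$. So $U_n$ stays at distance at least $cn^{-14}$ from the boundary of $\Sigma$, and $\lambda_{j,n}\ge cn^{-14}$. Also $|\lambda_{j,n}'|\le C$, because $K'\in L^1$.

Up to a factor independent of $n$, the function $w_n$ equals
\[
\rho_n(t)=\sum_{j=-1}^1\lambda_{j,n}(t)\prod_{l\in\{-1,0,1\}\setminus\{j\}}\sin^2\pi(t-l/p).
\]
The three products have no common zero, so $\rho_n\ge cn^{-14}$. Therefore $f=\log(\rho_n/\rho_{n-1})$ satisfies $|f(t)|\le Cn^{20}/(1+\|t\|_n)$ and $|f'|\le Cn^{14}$. By \eqref{outer} we may take $L_n=(f+i\widetilde f)/2$, where
\[
\widetilde f(t)=p^{-n}\ {\rm p.v.}\!\int_{-p^n/2}^{p^n/2}f(t-y)\cot(\pi y/p^n)\,dy .
\]
The range $|y|\le p^{-n}$ contributes at most $Cn^{14}p^{-n}$. On the remaining range use
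\[
\frac1{|y|(1+\|t-y\|_n)}\le\frac1{1+\|t\|_n}\Big(\frac1{|y|}+\frac1{1+\|t-y\|_n}\Big).
\]
The integral of the expression in parentheses is $O(n)$, which proves the lemma.
\end{proof}

\begin{theorem}\label{Lq}
For every odd $p$ there is an orthogonal scaling function that belongs to $L^q(\Q_p)$ for all $q\in(1,2]$ and generates a non-Haar MRA.
\end{theorem}

\begin{proof}
For $k\ge0$ put $\Psi_k(\xi)=\prod_{j\ge0}m_{k+j}(p^j\xi)$. The factors are constant on the cosets of $p^k\Z_p$, so it suffices to check convergence at $\gamma\in\Gamma$. If $\gamma\in p^k\Z$, the factors are $m_{k+j}(0)$. If $|\gamma|_p=p^{-l}$ with $l<k$, then for large $j$
\[
m_{k+j}(p^j\gamma)=m_{l+j}(0)\exp\sum_{n=l+j+1}^{k+j}L_n(p^j\gamma),\qquad\text{with }\|p^j\gamma\|_n\ge p^{l+j}.
\]
In both cases the factors are $1+O(j^{-2})$ by Lemma~\ref{phase}, and the product converges.

By induction on $J$, the polynomial $Q(t)=\prod_{j<J}w_{k+j}(p^jt)$ has constant term $p^{-J}$, and its other frequencies satisfy $1\le|b|\le p^J-1$. Also $|\Psi_k|^2\le Q$ on $\Gamma$. Letting $J\to\infty$ in \eqref{fej}, we get $\sum_{\gamma\in\Gamma}|\Psi_k(\gamma)|^2F(t-\gamma)\le1$. Integration over $t\in[0,1]$ gives
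\begin{equation}\label{wt}
\sum_{\gamma\in\Gamma}\frac{|\Psi_k(\gamma)|^2}{(1+|\gamma|)^2}\le C .
\end{equation}
In particular, $\Psi_0\in L^2$.

Let $k\ge1$. The points $\gamma\in\Gamma\cap[-p^k/2,p^k/2)$ represent the cosets of $p^k\Z_p$, and $\|p^j\gamma\|_{k+j}=p^j|\gamma|$ for them. For $|\gamma|\ge1$ we have $\Psi_k(\gamma)=\Psi_{k-1}(\gamma)e^L$, where $L=\sum_jL_{k+j}(p^j\gamma)=O(k^{21}/|\gamma|)$. Hence, for all the representatives,
\[
|\Psi_k(\gamma)-\Psi_{k-1}(\gamma)|\le Ck^{21}\,\frac{|\Psi_k(\gamma)|+|\Psi_{k-1}(\gamma)|}{1+|\gamma|}.
\]
By \eqref{wt}, $\|\Psi_k-\Psi_{k-1}\|_2\le Ck^{21}p^{-k/2}$. The inverse Fourier transform of this difference is supported in $B_k$. By H\"older's inequality, its $L^q$-norm is at most $Ck^{21}p^{k(1/q-1)}$. This is summable for $q>1$, so $\Psi_k\to\widehat\phi$ in $L^2$ for some $\phi\in\bigcap_{1<q\le2}L^q$.

Passing to the limit in $\Psi_k(\xi)=m_k(\xi)\Psi_{k+1}(p\xi)$ gives \eqref{ref}. By \eqref{wsmall}, $0\le1-|\Psi_k|^2\le C\kappa\eta_l$ on $p^l\Z_p$ for $k\ge l$, so $|\widehat\phi(p^l\xi)|\to1$ a.e. Iterating \eqref{ref} shows that $|\widehat\phi|^2$ is the function $\Phi$ of Step~3 above. As in that step, $\phi$ generates a non-Haar orthogonal MRA.
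\end{proof}

\section{Wavelet bases and tight frames}

The standard scheme asks for functions whose $I_p$-translates form an orthonormal basis of the wavelet space $W_0=V_1\ominus V_0$. For the Haar MRA such functions exist \cite{K,SS}. The counting argument below is similar in spirit to the first lemma of \cite[Section 4]{ES}.

\begin{theorem}\label{wav}
Let $p$ be any prime and let $\{V_j\}$ be an orthogonal MRA. Suppose that, for some finite or countable family $\{\psi^{(\nu)}\}$, the functions $T_b\psi^{(\nu)}$, $b\in I_p$, lie in $W_0$ and form an orthonormal basis, or a tight frame, of $W_0$. Then $\{V_j\}$ is the Haar MRA.
\end{theorem}

\begin{proof}
Suppose it is not. After rescaling the $\psi^{(\nu)}$, the $I_p$-translates of the functions in $\mathcal F=\{\phi\}\cup\{\psi^{(\nu)}\}$ form a Parseval frame of $V_1$. By Lemma~\ref{supp}, each $f\in\mathcal F$ equals $\sum_{a\in[0,p-1]}f_a\phi_a$. Let $\mu$ be the measure on $\Gamma\cap[0,p-1]$ with $\mu(\{a\})=\sum_{f\in\mathcal F}|f_a|^2$. For $x\in\Gamma\cap[0,p)$,
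\[
1=\|\phi_x\|^2=\sum_{f\in\mathcal F}\sum_{b\in I_p}|\langle T_bf,\phi_x\rangle|^2=\mu\big((x-1,x]\big).
\]
Taking $x=0$ gives $\mu(\{0\})=1$. Taking $x\in(0,1)$ then gives $\mu((0,1))=0$, and $x=1$ gives $\mu(\{1\})=1$. Continuing in this way, we see that $\mu$ is supported in $\Z$. Hence so are $h$ and $r$, contrary to Lemma~\ref{int}.
\end{proof}

\end{document}
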